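# UNIFORM CONSTRUCTIBILITY FORCES UNIFORM TAMENESS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orgogozo proved that étale sheaves which are constructible along one stratification, and become tame on one alteration, have proper direct images that are constructible along one stratification. We turn this into an equivalence. Over a field, a family of sheaves satisfies this condition, due to Gabber, if and only if every family made from it by inverse images, tensor products, duals and direct images with proper support is uniformly constructible. It is even enough that the resulting Euler characteristics jump along finitely many divisors. Over a quasi-excellent base, the necessary and sufficient condition is Gabber's condition on each geometric fibre, which is strictly weaker than the original one. No bound on ranks, conductors or coefficient fields is assumed.

**Contents.** Introduction. 1. Definitions and sorites. 2. Valuations and nodal curves. 3. The case of a curve. 4. Steady families are uniformly tame. 5. General bases and the six operations.

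## Introduction

**0.1.** A *family* on a noetherian scheme $X$ is a collection $\mathbb F=(\mathcal F_\lambda)$, where $\mathcal F_\lambda$ is a constructible sheaf on $X[1/\ell_\lambda]$ of vector spaces over a finite field $\Lambda_\lambda$ of characteristic $\ell_\lambda$. It is *uniformly constructible* if its members are lisse on the strata of one stratification. It is *uniformly tame* if, in addition, one alteration of $X$ makes them all tame (1.1). The main theorem of [O] says that, on quasi-excellent schemes, proper direct images preserve uniform tameness. In particular these direct images are uniformly constructible. This leaves a question:

> Exactly which families stay uniformly constructible under the usual operations?

**0.2.** Sufficient conditions were first given by Katz and Laumon [KL], in generic characteristic zero, and by Illusie [I10], for constant coefficients. Ito [Ito] extended the method of [O] to nearby cycles. For wild sheaves, Sawin, Forey, Fresán and Kowalski [SFFK] bound the complexity of direct images, Hu and Teyssier [HT] bound Betti numbers in terms of rank and conductor, and Esnault and Srinivas [ES] bound the degree of covers that remove wild ramification in codimension one. These results assume numerical bounds, and they let the strata or the covers move with the sheaf. In the direction of necessity we know only of examples, such as the Artin–Schreier sheaves of [O, 0.3].

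**0.3.** A converse cannot concern a single morphism, since the identity imposes no condition. Let $X$ be proper over $S$ and let $\mathbb F$ be constructible along a stratification. Write $\mathcal F_\lambda^\vee$ for the sum, over the strata $U$, of the extensions by zero of $(\mathcal F_\lambda|_U)^\vee$. A *monomial* in $\mathbb F$ is a family
$$\mathcal M_\lambda=g_1^*\mathcal F_\lambda\otimes\dots\otimes g_m^*\mathcal F_\lambda\otimes g_{m+1}^*\mathcal F_\lambda^\vee\otimes\dots\otimes g_n^*\mathcal F_\lambda^\vee\qquad(n\ge1),$$
where the $g_i:Z\to X$ are $S$-morphisms independent of $\lambda$. A *test* is a monomial together with an $S$-morphism $f:Z\to B$. Here $Z$ and $B$ are separated and of finite type over $S$. When $B$ is integral, a *jump* of the test is a point of codimension one at which one of the functions
$$b\longmapsto\chi_c(Z_{\bar b},\mathcal M_\lambda)$$
is defined and differs from its generic value.

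**0.4. Theorem.** *Let $S$ be noetherian and quasi-excellent, $X$ a proper $S$-scheme, and $\mathbb F$ a uniformly constructible family on $X$. The following are equivalent.*

(i) *The restriction of $\mathbb F$ to each geometric fibre $X_{\bar s}$ is uniformly tame.*

(ii) *For each test, the sheaves $R^if_!\mathcal M_\lambda$ are uniformly constructible.*

(iii) *Each test with integral base has finitely many jumps.*

*Under these conditions each test has a constant $N_0$ such that*
$$\dim H^i_c(Z_{\bar b},\mathcal M_\lambda)\le N_0\max_{z\in Z_{\bar b}}\dim(\mathcal M_\lambda)_{\bar z}\qquad\text{for all } i,\ b,\ \lambda.$$
*If $S$ is the spectrum of a field, the conditions hold if and only if $\mathbb F$ is uniformly tame.*

The main point is (iii) ⇒ (i). Over a field, it says that every family which violates the hypothesis of [O] gives rise to a violation of its conclusion. It also shows that uniform constructibility alone forces the linear bounds on Betti numbers.

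Condition (i) is strictly weaker than uniform tameness on $X$. For example, extend by zero to $\mathbf P^1_{\mathbf Z}$ the sheaves $[p^n]_*\mathbf F_\ell$ on $\mathbf G_{m,\mathbf Z[1/p]}$. They are tame on every fibre, but their wild inertia along the fibre at $p$ is unbounded.

**0.5.** We prove (iii) ⇒ (i) locally on the space of valuations, by induction on the transcendence defect. This framework is Kedlaya's, from his work on semistable reduction of $F$-isocrystals [K]. His differential methods have no counterpart here, and two transforms take their place. They prevent the vanishing cycles of the various $\mathcal F_\lambda$ from accumulating at a valuation.

Along a chain of discs with empty intersection we use the Fourier transform, in the spirit of Laumon's stationary phase [L87]. Along a chain of annuli we convolve the sheaf with a rescaled copy of its dual. That a sheaf on a torus convolved with its dual acquires a singularity is familiar from Gabber and Loeser [GL].

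**0.6.** The result has some limits. The proof gives no bound on the alteration. We do not know whether duals can be omitted from the tests. Over a base of positive dimension, we do not determine the exact condition for uniform constructibility of non-proper direct images.

## 1. Definitions and sorites

**1.1. Tameness.** A sheaf on $X$ is *tame* if, for each strict localization $T$ of $X$ and each point $u\in T$, the Galois group of $u$ acts on the stalk through a group of order prime to the residue characteristic exponent of $T$ [O, 1.3.1]. We use three results from [O].

**(O1)** [O, 3.1.1, 1.5.4] Proper direct images between quasi-excellent noetherian schemes preserve uniformly tame families, with a bound on stalks as in 0.4.

**(O2)** [O, 2.2.3] Let $(X,U)$ be a toric pair, for instance a regular scheme and the complement of a normal crossings divisor. Suppose that wild inertia acts trivially on a lisse sheaf $\mathcal L$ on $U$ at the generic points of $X\smallsetminus U$. Then the extension by zero of $\mathcal L$ is tame, and a Kummer log-étale cover trivializes $\mathcal L$.

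**(O3)** [O, 1.6.2, 1.4] A uniformly constructible family is uniformly tame as soon as, for each stratum $U$, the extensions by zero of the $\mathcal F_\lambda|_U$ to $\overline U$ are.

A $\mathbf Z/n$-sheaf has a functorial filtration whose graded pieces are $\mathbf F_\ell$-sheaves, and it is lisse or tame exactly when they are. This is why we work with fields of coefficients. We enlarge these fields whenever convenient.

**1.2. Steady families.** Until the end of §4, $k$ is an algebraically closed field of characteristic $p>0$. Varieties are integral, and Tate twists are omitted. A family $\mathbb L$ of lisse sheaves on a variety $U$ is **steady** if all its tests over $k$ with integral base have finitely many jumps.

A monomial in a steady family is steady. Steadiness also passes to the components of the geometric generic fibre of a morphism $U\to T$, because a test over $\overline{k(T)}$ spreads out to a test over $k$.

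Write $\mathcal L_\psi$ for the Artin–Schreier sheaves, and put $\mathcal A=\bigoplus_{\psi\ne1}\mathcal L_\psi$.

**1.3. Lemma.** *Let $\mathbb L$ be steady on $U$.*

(a) *If $\pi:U\to U'$ is a finite universal homeomorphism or is finite étale, then $\pi_*\mathbb L$ is steady. So is $\mathbb L\otimes\mathcal A(\varphi)$, for $\varphi\in\mathcal O(U)$.*

(b) *Suppose that $U=\{H\neq0\}\subset\mathbf A^1_B$, where $H\in\mathcal O(B)[y]$ has positive degree and invertible leading coefficient. Let $f:U\to B$ be the projection. For each $\lambda$, let $\mathcal K_\lambda$ be a Kummer sheaf whose order is a prime $q_\lambda>\deg H$ dividing neither $p\ell_\lambda$ nor the order of the monodromy group of $\mathcal L_\lambda$. Then $Rf_!(\mathcal L_\lambda\otimes\mathcal K_\lambda(H))$ is concentrated in degree $1$. The sheaves*
$$\textstyle\int\mathcal L_\lambda:=R^1f_!(\mathcal L_\lambda\otimes\mathcal K_\lambda(H))$$
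*are lisse on a common dense open subset of $B$, and form a steady family there.*

*Proof.* For a $k$-scheme $Y$, let $\mathcal R(Y)$ be the subgroup of the product of Grothendieck groups $\prod_\lambda K(Y,\Lambda_\lambda)$ generated by the classes $[Rg_!(\mathcal M_\lambda\otimes\mathcal T_\lambda)]$. Here $(\mathbb M,g)$ is a test for $\mathbb L$ with base $Y$, and the $\mathcal T_\lambda$ are arbitrary lisse sheaves of rank one and order prime to $p$. By base change and the Künneth formula, $\mathcal R$ is stable under inverse images, products and $Rg_!$.

Twisting by $\mathcal T_\lambda$ does not change $\chi_c$, by Deligne's theorem [I81, §2]. So the rank functions of an element of $\mathcal R(Y)$ have finitely many jumps. It follows that a lisse family is steady if its class and the class of its dual lie in $\mathcal R$. This proves (a), since $[\mathcal A]$ is the class of the direct image of the constant sheaf under the Artin–Schreier cover, minus $1$.

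For (b), consider a boundary point of a geometric fibre of $f$. The order of $H$ there is prime to $q_\lambda$, so some element of inertia acts on $\mathcal L_\lambda\otimes\mathcal K_\lambda(H)$ as a nontrivial scalar. Hence $R\Gamma_c=R\Gamma$ on each fibre, and both are concentrated in degree $1$.

Shrink $B$ so that it is smooth and the test $(\mathbb L,f)$ has no jump. By the Deligne–Laumon theorem [L81, 2.1.1], $\mathcal H=\int\mathcal L_\lambda$ is lisse wherever the Euler characteristic of the fibres is locally constant. Thus it is lisse outside a closed subset $i:Y\hookrightarrow B$ of codimension at least $2$.

As $f$ is affine, $\mathcal H[\dim B]$ lies in ${}^pD^{\ge0}$ [BBD, 4.1.2]. So $i^!\mathcal H\in D^{\ge2}$, and $\mathcal H$ is the direct image of its restriction to $B\smallsetminus Y$. By Zariski–Nagata purity it is lisse on $B$. By Poincaré duality its dual is $R^1f_!(\mathcal L_\lambda^\vee\otimes\mathcal K_\lambda(H)^\vee)$. Both classes lie in $\mathcal R(B)$. □

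## 2. Valuations and nodal curves

**2.1. Potential tameness.** Let $\mathbb L$ be a lisse family on a variety $U$ with function field $K$. For $K\subset L\subset\overline K$, put $G_L=\operatorname{Aut}(\overline K/L)$. The *image* of a group acting on the members of $\mathbb L$ means its image in $\prod_\lambda\mathrm{GL}(\mathcal L_\lambda)$.

Valuations are trivial on $k$, and are extended to $\overline K$ when necessary. For a valuation $v$, let $\mathcal O_v\subset\overline K$ be its ring and $P_v\subset G_K$ its wild inertia group.

**2.1.1.** A *chart* is a normal finitely generated $k$-algebra $A\subset\overline K$ whose fraction field contains $K$. It is *tame* if the inertia groups in $G_{\operatorname{Frac}A}$ of all primes of $A$ act on each $\mathcal L_\lambda$ through groups of order prime to $p$. A chart that contains a tame chart is tame. We call $\mathbb L$ **potentially tame at $v$** if $\mathcal O_v$ contains a tame chart.

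**2.1.2. Lemma.** *Suppose that $\mathbb L$ is potentially tame at $v$.*

(a) *There are a finite Galois extension $L/K$ and a chart $A_0\subset\mathcal O_v$ with fraction field $K$, whose normalization $A$ in $L$ is tame. In particular $P_w\cap G_L$ acts trivially for every valuation $w$ that is nonnegative on $A_0$, and $P_v$ has finite image.*

(b) *If $P_v$ acts trivially, one can take $L=K$.*

*Proof.* (a) Take a tame chart $A_1\subset\mathcal O_v$. We may replace it by $A_1\cap K^{\rm sep}$, and then choose $L$ containing it. The ring $\mathcal O_v\cap L$ is a localization of the normalization of $\mathcal O_v\cap K$ in $L$. So for large $A_0$ we have $A_1\subset A[1/s]$, with $s\in A$ and $v(s)=0$. The tameness condition then holds on all conjugates of $\operatorname{Spec}A[1/s]$. Their union is the preimage of a neighbourhood of the centre of $v$ in $\operatorname{Spec}A_0$, and we localize $A_0$.

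(b) Put $\Delta=\operatorname{Gal}(L/K)$ and $X'=\operatorname{Spec}A$. Enlarge $A_0$ so that the centre $x\in X'$ of $v$ has the same inertia group in $\Delta$ as $v$. For $\delta\in\Delta$, let $X'^\delta$ be the closed set of points whose inertia group contains $\delta$. Remove from $X'$ all irreducible components of the sets $X'^\delta$ that do not contain $x$. Call the resulting open set $\Omega$.

Fix $\lambda$. Let $G$ be the image of $G_K$ in $\Delta\times\mathrm{GL}(\mathcal L_\lambda)$, and let $Y\to X'$ be the corresponding normalization. For $y\in Y$ above $x'\in X'$, the map of inertia groups $G_y\to\Delta_{x'}$ is onto, with kernel of order prime to $p$. By Sylow's theorem, a $p$-element $\delta\in\Delta_{x'}$ lifts to a $p$-element of $G_y$, uniquely up to conjugacy. This defines a conjugacy class $c(\delta,x')$ in $G$.

Inertia groups grow under specialization, so $c(\delta,-)$ is constant on each irreducible component of $X'^\delta$. For $x'\in\Omega$ we therefore have $c(\delta,x')=c(\delta,x)$. This class contains an element coming from $P_v$, so it acts trivially on $\mathcal L_\lambda$. Thus every $p$-element of $G_y$ acts trivially when $y$ lies above $\Omega$. As $\Omega$ does not depend on $\lambda$, it remains to localize $A_0$ inside the image of $\Omega$. □

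**2.2. Milnor fibres.** Let $K_0/k$ be finitely generated, and let $C$ be an algebraic closure of $K_0$ with a nontrivial valuation $v$. Denote its ring, residue field and value group by $V$, $\kappa$ and $\Gamma$.

A *nodal curve* is a flat separated $V$-scheme $\mathcal X$ of finite presentation whose fibres are curves with at most ordinary double points, and whose generic fibre is smooth and connected. By [dJ97, 2.4], a proper nodal curve is dominated by another one whose function field contains any given finite extension of its own.

Let $x$ be a closed point of $\mathcal X_\kappa$. Its *Milnor fibre* is the connected normal scheme $M_x=\mathcal X_{(x)}\otimes_VC$. The special fibre of $\mathcal X_{(x)}$ has one or two generic points $\eta_i$. Each defines a valuation with value group $\Gamma$, whose residue field has transcendence degree one over $\kappa$.

Let $I_i\lhd D_i$ be the inertia and decomposition groups of $\eta_i$ on $\mathcal X_{(x)}$. They map to $\pi=\pi_1(M_x)$. Since $\Gamma$ is divisible, $I_i$ is a pro-$p$ group. Let $N\subset\pi$ be the closed normal subgroup generated by the $I_i$.

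**2.2.1. Lemma.** *Let $K_0\subset K\subset C(\mathcal X)$, with $K/K_0$ of transcendence degree one, and suppose that $M_x$ maps to $U$. If $\mathbb L$ is potentially tame at the $\eta_i$ and the $I_i$ act trivially, then $\mathcal O_{\mathcal X,x}$ contains a tame chart.*

*Proof.* Shrink $\mathcal X$ around $x$ so that $\mathcal X_C$ maps to $U$. Descend it to a curve $\mathcal X_R$ over a finitely generated $k$-algebra $R\subset V$, and let $K_R$ be the function field of $\mathcal X_R$.

As $R$ grows, the groups $P_{\eta_i}\cap G_{K_R}$ decrease to $I_i$. They have finite image, so by compactness they act trivially for large $R$. By 2.1.2(b), there is then a tame chart in $\mathcal O_{\mathcal X,\eta_i}$. After enlarging $R$, it lies in the local ring of $\mathcal X_R$ at the image of $\eta_i$.

Choose $r\ne0$ in $R$ such that $\mathcal X_R[1/r]$ is smooth over $R$ and maps to $U$. By [dJ96, 4.1] we can enlarge $R$ inside $V$ so that it is smooth and $\{r=0\}$ has strict normal crossings. The pair $(\mathcal X_R,\mathcal X_R[1/r])$ is then toric, because each node has an étale local equation $uu'=$ monomial (compare [O, 2.1.3]).

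By flatness, a component of $\{r=0\}\subset\mathcal X_R$ dominates a divisor of $\operatorname{Spec}R$, with fibres of dimension one. If it passes through the image of $x$, it therefore contains the image of some $\eta_i$, and the family is tame along it. Remove the other components and apply (O2). □

**2.2.2.** Apply this to a single Galois cover of $M_x$, which is defined on an étale neighbourhood of $x$. One sheaf is potentially tame at every valuation. So if the $I_i$ act trivially, the cover is of Kummer type. Since $C$ is algebraically closed, this gives the following description.

- If $x$ is a smooth point, then $N=\pi$.
- If $x$ is a node $uu'=a$, then $\pi/N$ is the Galois group of the tower $u^{1/n}$, $p\nmid n$.

In both cases each $D_i$ maps onto $\pi/N$. As $D_i$ normalizes $I_i$, *the group $N$ is topologically generated by the $N$-conjugates of the $I_i$.*

**2.3. Nearby cycles.** For a separated $V$-scheme of finite presentation, let $\Psi=i^*Rj_*$ be the functor from the generic fibre to the special fibre. Its stalk at $x$ is $R\Gamma(M_x,-)$. We use the following results of Hansen and Scholze [HS, 1.7–1.9].

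The functor $Rj_*$ identifies constructible complexes on the generic fibre with universally locally acyclic (ULA) complexes over $V$. A ULA complex over a filtered colimit of rings descends to a ULA complex at a finite stage. The functor $\Psi$ is perverse exact, and it commutes with duality, exterior products and extension of algebraically closed valued fields.

**2.3.1. Lemma.** *Let $K=K_0(\alpha)$, and suppose that $\mathbb L$ is potentially tame at the Gauss valuation of $C(\alpha)$. Then the $\Psi\mathcal L_\lambda$ are lisse on a common dense open subset of $\mathbf P^1_\kappa$.*

*Proof.* Take $L$, $A_0$ and $A$ as in 2.1.2(a). Take a proper nodal curve $g:\mathcal Z\to\mathbf P^1_V$ whose function field contains $L$. Over a small neighbourhood of the generic point of $\mathbf P^1_\kappa$, the map $g$ is finite, $\mathcal Z$ is smooth over $V$, and the elements of $A$ are regular on $\mathcal Z$. We may also assume that the generic fibre lies in $U$, and that on the generic and special fibres $g$ is a universal homeomorphism followed by an étale map.

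Since $A$ is tame, 2.2.2 shows that $g^*\mathcal L_\lambda$ is constant on each Milnor fibre. By local acyclicity, $\Psi g^*\mathcal L_\lambda$ is lisse. So $\Psi\mathcal L_\lambda[1]$ is a perverse subsheaf of the lisse perverse sheaf $g_*\Psi g^*\mathcal L_\lambda[1]$, and is lisse. □

**2.4. Lemma (discs).** *Let $x$ be a smooth point, and let $\mathcal E$ be a constructible sheaf on $\mathcal X_C$ that is lisse on $M_x$. If $H^1(M_x,\mathcal End\,\mathcal E)=0$, then $\mathcal E^N=\mathcal E^{I_1}$.*

*Proof.* Put $\mathcal G=\mathcal End\,\mathcal E$. On the special fibre of $\mathcal X_{(x)}$ we have an exact sequence
$$\mathcal G^\pi=H^0(M_x,\mathcal G)\longrightarrow H^0(\eta_1,\Psi\mathcal G)=\mathcal G^{D_1}\longrightarrow H^1_x(\Psi\mathcal G).$$
The last term is dual to $H^1(M_x,\mathcal G^\vee)$, which is zero. The projector of $\mathcal E$ given by averaging over $I_1$ commutes with $D_1$, hence with $\pi$. So $\mathcal E^{I_1}$ is stable under $\pi$, and is fixed by all conjugates of $I_1$. □

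**2.5. Annuli.** Let $\mathcal G$ be a constructible sheaf on $\mathbf G_{m,C}$, with coordinate $y$. For $\gamma=v(b)$, let $\Psi_\gamma\mathcal G$ be the nearby cycles on $\mathbf G_{m,\kappa}$ for the coordinate $u=y/b$. Call $\gamma$ *good* if $\mathcal G$ is lisse at all points of valuation $\gamma$, and $\Psi_\gamma\mathcal G$ is a lisse sheaf that is tame at $0$ and $\infty$.

For $v(b_1)=\gamma_1<\gamma_2=v(b_2)$, put $u=y/b_1$ and $u'=b_2/y$. Let $M(\gamma_1,\gamma_2)$ be the Milnor fibre of the node of $uu'=b_2/b_1$. Its branch $\eta_i$ corresponds to $\gamma_i$.

**2.5.1. Lemma.** *Suppose that $\gamma_i$ is good for one index $i$, and that every $\gamma$ with $\gamma_1<\gamma<\gamma_2$ is good. Then $\mathcal G^N=\mathcal G^{I_i}$ on $M(\gamma_1,\gamma_2)$.*

*Proof.* For a subinterval, put $m(\gamma,\gamma')=-\chi(M(\gamma,\gamma'),\mathcal G)$. We show that $m$ vanishes.

*Positivity.* Let $M=M(\gamma,\gamma')$, with node $x$. Let $F_j(\mathcal G)$ be the fibre of $R\Gamma(M,\mathcal G)\to R\Gamma(D_j,\mathcal G)$. It lies in degrees $\ge1$, because $M$ is connected. If $\iota_j$ is the inclusion of the $j$-th branch, then
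$$F_1(\mathcal G)=i_x^!\iota_1^*\Psi\mathcal G=i_x^*\iota_2^!\Psi\mathcal G.$$
So $F_1(\mathcal G)$ is dual to $F_2(\mathcal G^\vee)[2]$, and each $F_j$ is concentrated in degree $1$. Moreover $\chi(D_j,\mathcal G)=0$, since $D_j$ is an extension of $\prod_{\ell\ne p}\mathbf Z_\ell$ by a pro-$p$ group. Hence $m\ge0$, and $m=0$ implies $R\Gamma(M,\mathcal G)\simeq R\Gamma(D_j,\mathcal G)$ for $j=1,2$.

*Additivity.* Let $\gamma<\delta<\gamma'$. Blow up the node so as to insert a line $E$ of level $\delta$. Then $R\Gamma(M,\mathcal G)=R\Gamma(E,\Psi\mathcal G)$. Since $\delta$ is good,
$$m(\gamma,\gamma')=m(\gamma,\delta)+m(\delta,\gamma').$$
If one summand is zero, then $\Psi\mathcal G|_E$ is the derived direct image from $\mathbf G_m$ at that node. A tame lisse sheaf on $\mathbf G_m$, extended by zero at one end and by $Rj_*$ at the other, has no cohomology. So in that case, restriction from $M$ to the other subannulus is an isomorphism on cohomology.

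*Vanishing.* Suppose that $m$ takes a positive value, and choose $(\gamma,\gamma')$ for which this value is minimal. For each intermediate $\delta$, exactly one of the two summands vanishes. This defines a cut in $\Gamma$, and all subannuli around the cut have the same cohomology as $M$.

Let $\xi$ be the valuation of $C(y)$ for which $\xi(y)$ realizes the cut. Near the node of a small enough subannulus, a given rational function is a monomial times a unit. So the union of the local rings of these nodes is the ring of $\xi$. The limit of their Milnor fibres is therefore the spectrum of the strict henselization of $C(y)$ at $\xi$.

The value group of $\xi$ is $\Gamma\oplus\mathbf Z$. So the Galois group of that field is again an extension of $\prod_{\ell\neq p}\mathbf Z_\ell$ by a pro-$p$ group. This gives $\chi(M,\mathcal G)=0$, a contradiction.

Thus $\mathcal G^\pi=\mathcal G^{D_i}$ on $M(\gamma_1,\gamma_2)$. The hypotheses also hold for $\mathcal G\otimes[n]_*\Lambda$ when $p\nmid n$. Letting $n$ vary, we find that $N$ has the same invariants in $\mathcal G$ as its preimage in $D_i$. Modulo $I_i$, that preimage is the wild inertia group of the branch. It acts trivially on $\mathcal G^{I_i}$, because $\gamma_i$ is good. □

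**2.6. A lemma on groups.** The middle step below is Wielandt's observation that the $2$-closure of a $p$-group is a $p$-group [W].

**2.6.1. Lemma.** *Let $N$ be a profinite group, topologically generated by the conjugates of pro-$p$ subgroups $I_1$ and $I_2$, which may coincide. Let $(E_\lambda)$ be a family of representations of $N$ on which $I_1$ and $I_2$ have finite image. Suppose that $N$ and $I_1$ have the same invariants in each $\operatorname{End}(E_\lambda\otimes E_\lambda)$. Then the image of $N$ has an open abelian subgroup.*

*Proof.* Let $e$ be the order of the image of $I_1$. Representations of a finite $p$-group are monomial. So $E_\lambda=\bigoplus_{s\in\Omega_\lambda}L_s$, where $I_1$ permutes the lines $L_s$ with orbits of size at most $e$.

For an $I_1$-stable subset $O\subset\Omega_\lambda^2$, the projector onto $\bigoplus_{(s,s')\in O}L_s\otimes L_{s'}$ commutes with $I_1$, hence with $N$. Take for $O$ the diagonal. The only pure tensors in $\bigoplus_sL_s\otimes L_s$ lie in the summands, so $N$ permutes the lines $L_s$. Taking $O$ arbitrary, we see that $N$ preserves every $I_1$-invariant binary relation on $\Omega_\lambda$. In particular it has the same orbits as $I_1$.

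On an orbit, a chain of subgroups with successive indices $p$ gives nested partitions, together with a cyclic ordering of the $p$ sub-blocks of each block. These are invariant binary relations, and the permutations preserving them form an iterated wreath product of copies of $\mathbf Z/p$. So the image $Q$ of $N$ in $\prod_\lambda\operatorname{Sym}(\Omega_\lambda)$ is a pro-$p$ group.

By Frattini's argument, $Q$ is topologically generated by the two finite images of $I_1$ and $I_2$. It therefore has finitely many open subgroups of index at most $e$. The point stabilizers are among them and have trivial intersection, so $Q$ is finite. The kernel of $N\to Q$ acts diagonally. □

## 3. The case of a curve

**3.1. Proposition.** *Let $\mathbb L$ be a steady family on a curve. At each place of its function field, wild inertia has finite image.*

**3.2. Leading terms.** Let $F\simeq k((t))$ be the completion, $G$ its Galois group, $P$ the wild inertia group, and $G^r$ the upper ramification filtration. Identify the $p$-power roots of unity of each $\overline{\mathbf F}_\ell$ with $\mathbf Q_p/\mathbf Z_p$.

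For $r>0$, the group $G^r/G^{r+}$ is killed by $p$ and is central in $P/G^{r+}$ [Se, IV]. The refined Swan conductor [Sa, §1.3] embeds its character group canonically in the line $k\cdot t^{-r}\,d\log t$. So a nontrivial irreducible representation of $P$, of slope $r$, has a nonzero *leading term* in this line. The substitution $t\mapsto\alpha t$ multiplies it by a determination of $\alpha^{-r}$. Every determination arises from some lift of the substitution to $\overline F$.

Consider a tensor product of irreducible representations of $P$ whose largest slope is $r>0$. All its constituents have slope $r$, unless the leading terms of slope $r$ add up to zero. In that case, which we call a *cancellation*, they all have smaller slope.

Call a family $(E_\lambda)$ of representations of $G$ *admissible* if its members are direct summands of those given by a steady family on some curve, at a place with completion $F$. Finite separable extensions of $F$ come from covers of the curve. So by 1.3(a), admissibility is preserved by $\operatorname{End}$, by restriction to open subgroups, and by tensoring with the regular representation of a finite quotient of $G$. A *constituent* of the family is an irreducible $P$-constituent of one of its members.

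**3.3. Lemma.** *The constituents of an admissible family have finitely many slopes and finitely many leading terms.*

*Proof.* Push forward by a uniformizer $t$ in the function field. We may then assume that the family comes from a steady family $\mathbb L$ on an open subset of $\mathbf G_m$, at $t=0$.

*Slopes up to powers of $p$.* Use the test
$$\mathcal L_\lambda(t)\otimes\mathcal L_\lambda(\alpha t)\otimes\mathcal L_\lambda(\beta t)$$
with base $\mathbf G_m^2$. On a fixed dense open set of parameters, the singular points of the three factors in $\mathbf G_m$ are disjoint. There, by the Grothendieck–Ogg–Shafarevich formula, the Euler characteristic is a constant minus the Swan conductors at $0$ and $\infty$. Each of these is maximal exactly when there is no cancellation, and generically there is none. By steadiness, all curves of cancellation at $0$ belong to one finite set of curves.

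Let $r=p^ea/b$ be a positive slope, with $a$ and $b$ coprime and prime to $p$. Take the same constituent in all three factors. Cancellation occurs along the curve
$$(\alpha,\beta)=(u^{-b},w^{-b}),\qquad 1+u^a+w^a=0.$$
At a place with $u=0$, the function $\beta$ has a finite value $\beta_0$, and $\operatorname{ord}(\beta-\beta_0)/\operatorname{ord}(1/\alpha)=a/b$. Finitely many curves have finitely many places with $\alpha=\infty$. So the positive slopes lie in $\Sigma\cdot p^{\mathbf Z}$ for a finite set $\Sigma$.

*Upper bound.* It follows that every large slope $r$ lies in $p\mathbf Z_{(p)}$. Restriction to an Artin–Schreier extension with break $1$ changes a slope $r>1$ into $1+p(r-1)$, which is then not in $p\mathbf Z_{(p)}$. The restricted family is admissible too, so the slopes are bounded.

*Lower bound.* Let $\tau$ be a constituent of slope $r>0$. If $\dim\tau>1$, then $\tau$ is induced from a subgroup of index $p$, so $\tau\otimes\chi\simeq\tau$ for some character $\chi\neq1$. Thus $\tau$ or $\operatorname{End}\tau$ contains a nontrivial character of $P$, of slope at most $r$.

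Such a character extends to the Galois group of a finite tame extension of $F$. By the Hasse–Arf theorem its slope lies in $\mathbf Z_{(p)}$. The first step, applied to $\mathbb L$ and to $\mathcal End\,\mathbb L$, bounds such slopes away from zero. So the set of slopes is finite.

*Leading terms.* Fix a positive slope $r$. Choose a finite étale cover $\pi$ of an open subset of $\mathbf G_m$ such that $\pi_*\Lambda$ has a constituent of slope $r$ at $0$, with leading term $c_0$. In the test $\mathcal L_\lambda(t)\otimes(\pi_*\Lambda_\lambda)(\alpha t)$, a leading term $c$ of slope $r$ produces a cancellation where $c+\alpha^{-r}c_0=0$. As above, only finitely many $\alpha$ can occur. Hence only finitely many $c$ can. □

**3.4. Proof of 3.1.** Let $(E_\lambda)$ be admissible. Let $n_r$ be the number of leading terms of slope $r$ in the family $(\operatorname{End}E_\lambda)$, and put $\Pi=\prod_{r>0}(1+n_r)$. This is finite by 3.3.

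*Dimensions and orbits.* Let $E$ be a $P$-subrepresentation of some $E_\lambda$. Then
$$\operatorname{End}_{G^{r+}}E=\bigoplus_\chi\operatorname{Hom}_{G^r}(E\otimes\chi,E),$$
where $\chi$ runs over the characters of $G^r/G^{r+}$. At most $1+n_r$ terms are nonzero. By the Cauchy–Schwarz inequality, each has dimension at most $\dim\operatorname{End}_{G^r}E$. Hence
$$(\dim E)^2\le\Pi\cdot\dim\operatorname{End}_PE.$$
Take for $E$ the sum of the $n$ distinct $G$-conjugates of a constituent $\tau$. We get $n(\dim\tau)^2\le\Pi$.

*Characters.* We claim that the set $Y$ of one-dimensional constituents is finite. The orbits are bounded and $G/P$ is procyclic. So after one tame extension all these characters are $G$-invariant. They and their ratios then extend to $G$, and have integer slopes.

For an integer $s\ge0$, let $Y_s$ be the set of their restrictions to $G^{s+}$. It is finite for large $s$. Suppose that $Y_s$ is finite, with $s\geq1$, and choose finitely many representatives $\chi_0\in Y$. Each $\chi\in Y$ has a ratio $\chi/\chi_0$ of slope at most $s$. These ratios are constituents of one admissible family, so by 3.3 they have finitely many restrictions to $G^s$. As slopes are integers, the restriction to $G^s$ determines the restriction to $G^{(s-1)+}$. So $Y_{s-1}$ is finite, and by descending induction so is $Y_0=Y$.

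*Conclusion.* We induct on the largest dimension $d$ of a constituent. If $d\le1$, the claim finishes the proof. Otherwise, apply the claim to $(\operatorname{End}E_\lambda)$, and pass to an open subgroup of $G$ that kills these finitely many characters. Each constituent of dimension greater than $1$ satisfies $\tau\otimes\chi\simeq\tau$ for one of them with $\chi\ne1$. It therefore becomes reducible, and $d$ decreases. □

## 4. Steady families are uniformly tame

**4.1. Statement and strategy.**

**4.1.1. Theorem.** *Let $\mathbb L$ be a steady family on a variety $U$ with function field $K$. Then $\mathbb L$ is potentially tame at every valuation of $\overline K$. Its extension by zero to any compactification $\overline U$ is uniformly tame.*

**4.1.2.** The second assertion follows from the first. The space of valuations of $\overline K$ is quasi-compact. So there are finitely many tame charts such that each valuation ring contains one of them. Take a normal alteration $X'\to\overline U$ on which all their generators define morphisms to $\mathbf P^1$. Each point of $X'$ is the centre of a valuation, so it has a neighbourhood that maps to one of the charts. The family is therefore tame on $X'$.

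**4.1.3.** For a valuation $v$ with residue field $\kappa_v$, let $n(v)$ be the rational rank of its value group, and let
$$e(v)=\operatorname{trdeg}(K/k)-\operatorname{trdeg}(\kappa_v/k)-n(v)\ge0$$
be its transcendence defect. We prove the first assertion by lexicographic induction on $(e(v),n(v))$, simultaneously for all varieties and all steady families. The dimension is allowed to grow during the induction.

**4.2. First reductions.**

**4.2.1.** If $(e,n)=(0,0)$, then $v$ is trivial. Any normal affine open subset of $U$ gives a tame chart.

If $(e,n)=(0,1)$, then $v$ is divisorial. Let $z$ be a tuple in $K$ that lifts a transcendence basis of the residue field. The group $P_v$ is the wild inertia group of a place of the curve over $\overline{k(z)}$ with function field $K\cdot\overline{k(z)}$. By 1.2 and 3.1 it has finite image.

Pass to a finite extension that kills this image. Take a smooth affine model on which $v$ is given by a smooth divisor whose complement maps to $U$. By (O2), this is a tame chart.

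**4.2.2.** In the remaining cases, choose $z$ as above, and elements $t_1,\dots,t_n\in K$ whose values are positive and rationally independent. Complete them to a transcendence basis by $x_1,\dots,x_e$. By 1.3(a) we may push $\mathbb L$ forward and assume that $K=k(z,t,x)$. Write $K=K_0(y)$, where $K_0$ is generated by the other variables and $y$ is chosen as follows.

- **Disc case:** $e>0$. Take $y=x_e$.
- **Annulus case:** $e=0$ and $n\ge2$. Take for $y$ the $t_i$ of smallest value, say $t_n$.

Let $C\subset\overline K$ be the algebraic closure of $K_0$, and keep the notation of 2.2. In both cases $v$ has residue field $\kappa$. In the disc case it has value group $\Gamma$. In the annulus case $v(y)\notin\Gamma$ and $0<v(y)<v(t_1)$.

The pair $(e,n)$ of $v|_C$ is smaller than that of $v$. The valuations $\eta_i$ of any nodal curve over $V$ have the same pair as $v|_C$, so the induction hypothesis applies to them.

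After shrinking, $U=\{h\ne0\}\subset\mathbf A^1_B$, where $B$ has function field $K_0$ and $h$ is monic with $h(0)=0$. Put
$$\mathcal E_\lambda=\mathcal End(\mathcal L_\lambda\otimes\mathcal L_\lambda).$$

**4.2.3. Proposition.** *Let $x$ be the centre of $v$ on a proper nodal curve $\mathcal X$ with function field $C(y)$. Suppose that $M_x$ maps to $U$, and that $\mathcal E_\lambda^N=\mathcal E_\lambda^{I_1}$ for all $\lambda$. Then $\mathbb L$ is potentially tame at $v$.*

*Proof.* By induction and 2.1.2(a), the groups $I_i$ have finite image. By 2.2.2 and 2.6.1, the image of $N$ has an open abelian subgroup. So there is a finite set of members of $\mathbb L$ such that the elements of $N$ acting trivially on them have abelian image.

Take a proper nodal curve $\mathcal X'\to\mathcal X$ whose function field trivializes these members. The centre of $v$ on $\mathcal X'$ is a closed point $x'$. Its group $N'$ is generated by pro-$p$ groups, so it maps into $N$. Its image is therefore abelian. By 2.2.2 this image is generated by the images of the groups $I'_i$, which are finite by induction. So $N'$ has finite image.

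Repeating the construction, we reach a point $x''\in\mathcal X''$ at which $N''$ acts trivially. By 2.2.1 there is a tame chart in $\mathcal O_{\mathcal X'',x''}\subset\mathcal O_v$. □

It remains to find such a point $x$ in each of the two cases.

**4.3. The disc case.**

**4.3.1.** The set $J=\{v(y-a):a\in C\}$ is an initial segment of $\Gamma$. It has no largest element, because $C(y)$ and $C$ have the same value group and residue field. Order $\Gamma\oplus\mathbf Z\theta$ so that $J<\theta<\Gamma\smallsetminus J$.

For $\gamma\in J$, choose $a,b\in C$ with $v(y-a)>\gamma=v(b)$. On $\mathbf P^1_V$ with coordinate $u=(y-a)/b$, the centre of $v$ is the origin. Let $M_\gamma$ be its Milnor fibre. For large $\gamma\in J$ it avoids the zeros of $h$.

Let $c$ be a new variable. Let $I_\gamma\subset G_{C(c)}$ be the inertia group of the Gauss valuation with $v(c)=-\gamma$. Let $\chi_a$ be the character of $G_{C(c)}$ given by $\mathcal L_\psi(ac)$. It is trivial on $I_\gamma$ exactly when $v(a)\ge\gamma$.

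**4.3.2. Lemma.** *Let $L/C(c)$ be a finite Galois extension. For all large $\gamma\in J$, and all $a$ with $v(y-a)>\gamma$, the character $\chi_a$ is nontrivial on $I_\gamma\cap G_L$.*

*Proof.* Adjoin to $C(y)$ a variable $b_\theta$ of value $\theta$, and let $C'$ be an algebraic closure, with valuation ring $W$. For $\gamma_0\in J$, put
$$T(\gamma_0)=\{(a,b)\in C^2:\ v(y-a)>\gamma_0,\ \ \gamma_0\le v(b)\in J\}.$$

*Transfer.* A first-order condition in the language of valued fields, with parameters in $C$, which holds at $(y,b_\theta)\in C'^2$, holds on $T(\gamma_0)$ for large $\gamma_0$. Indeed, by quantifier elimination [R] it suffices to compare the values of polynomials $\sum f_i(a)b^i$. Factoring the $f_i$ shows that $v(f_i(a))=v(f_i(y))$ on $T(\gamma_0)$ for large $\gamma_0$. The remaining comparisons depend only on the position of $v(b)$ relative to finitely many elements of $\Gamma$.

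*Constancy.* Fix one coefficient field. Let $\mathcal N$ be a constructible sheaf on $\mathbf A^1_C$ whose generic stalk is the regular representation of $\operatorname{Gal}(L/C(c))$. Put
$$\mathcal S_{a,b}=\mathcal N(u/b)\otimes\mathcal L_\psi(au/b),\qquad\rho(a,b)=\dim(\mathcal N\otimes\chi_a)^{I_{v(b)}}.$$
Then $\rho(a,b)$ is the generic rank of $\Psi\mathcal S_{a,b}$. It is nonzero exactly when $\chi_a$ is trivial on $I_{v(b)}\cap G_L$.

By 2.3, $\mathcal S_{y,b_\theta}$ extends to a ULA complex on $\mathbf A^1_W$. This descends to a ULA complex $\mathcal S'$ on $\mathbf A^1_R$, for a finitely generated $V$-algebra $R\subset W$. For suitable $R$ and $r\ne0$ in $R$, the ring $R[1/r]\otimes_VC$ contains $y$ and $b_\theta^{\pm1}$, and $\mathcal S'\simeq\mathcal S_{y,b_\theta}$ over it. Let $\Sigma\subset\operatorname{Spec}R$ be the constructible set on which the fibres of $\mathcal S'$ have the same generic rank as at the centre of $W$.

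Consider the following condition on $(a,b)$: there is a $V$-point of $\operatorname{Spec}R$ at which $r\ne0$ and $(y,b_\theta)=(a,b)$, and whose closed point lies in $\Sigma$. This is a first-order condition, and it holds at $(y,b_\theta)$ in $C'$. So it holds on some $T(\gamma_0)$. At such a $V$-point, $\mathcal S'$ pulls back to the ULA extension of $\mathcal S_{a,b}$. Hence $\rho$ is constant on $T(\gamma_0)$.

*Vanishing.* Fix $b$ with $v(b)=\gamma>\gamma_0$ in $J$. The elements $a$ with $v(y-a)>\gamma_0$ give infinitely many distinct characters of $I_\gamma$. Only finitely many of them are trivial on $I_\gamma\cap G_L$. So the constant value of $\rho$ is zero. □

**4.3.3. Proposition.** *Let $\mathbb G$ be a steady family on $U$. For all large $\gamma\in J$, we have $H^1(M_\gamma,\mathcal G_\lambda)=0$ for every $\lambda$.*

*Proof.* By 1.3, the family $\widehat{\mathcal G}_\lambda=\int\mathcal G_\lambda(y)\otimes\mathcal A(cy)$, formed with $H=h$, is steady on a variety with function field $K_0(c)$. Extend $v|_C$ to $C(c)$ by giving $c$ the value $-\theta$. This valuation has defect $e-1$, so $\widehat{\mathbb G}$ is potentially tame at it.

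Take $L$ and $A_0$ as in 2.1.2(a). For large $\gamma\in J$, the Gauss valuation with $v(c)=-\gamma$ is nonnegative on the generators of $A_0$. So $I_\gamma\cap G_L$ acts trivially on every $\widehat{\mathcal G}_\lambda$.

Fix such a $\gamma$, with $a$, $b$ and $u$ as in 4.3.1, and put $c'=bc$. Put $\mathcal G'=\mathcal G_\lambda\otimes\mathcal K_\lambda(h)$. Extend $\mathcal G'\otimes\mathcal L_\psi(cy)$ by zero to $\mathbf P^1$, and let $\mathcal P$ be its nearby cycles over $\overline{C(c)}$, for the Gauss valuation and the coordinate $u$. Since $cy=c'u+ac$, on the affine line we have
$$\mathcal P=\Psi\mathcal G'\otimes\mathcal L_\psi(\bar c'u)\otimes\chi_a,$$
where $I_\gamma$ acts through the last factor only.

The residue $\bar c'$ is transcendental over $\kappa$, whereas $\Psi\mathcal G'$ is defined over $\kappa$. So the generic stalk of $\mathcal H^0\mathcal P$ has no coinvariants, and $H^2(\mathbf P^1,\mathcal H^0\mathcal P)=0$. By perversity, $\mathcal H^1\mathcal P$ has finite support. The hypercohomology spectral sequence therefore gives an $I_\gamma$-equivariant surjection
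$$H^1(\mathbf P^1,\mathcal P)\twoheadrightarrow(\mathcal H^1\mathcal P)_0=H^1(M_\gamma,\mathcal G_\lambda)\otimes\chi_a.$$
Here we used that $\mathcal K_\lambda(h)$ is trivial on $M_\gamma$, by 2.2.2.

The source is a direct summand of the generic stalk of $\widehat{\mathcal G}_\lambda$. So if $H^1(M_\gamma,\mathcal G_\lambda)\ne0$ for some $\lambda$, then $\chi_a$ is trivial on $I_\gamma\cap G_L$. By 4.3.2, applied to $L\cdot C$, this cannot happen for large $\gamma$. □

Apply this to $\mathcal G_\lambda=\mathcal End\,\mathcal E_\lambda$. Lemma 2.4 then gives the hypothesis of 4.2.3, which settles the disc case.

**4.4. The annulus case.** We first isolate the effect of convolution with a dual. Let $\mathbb D$ denote Verdier duality.

**4.4.1. Lemma.** *Over an algebraically closed field of characteristic $p$, let $Q$ be a perverse sheaf on $\mathbf G_m$. Let $Q'$ and $Q''$ be Kummer twists of $Q$ and $\mathbb DQ$. Let $\mathcal P$ be a perverse sheaf on $\mathbf P^1\times\mathbf G_m$, with coordinates $(u,\alpha)$, whose restriction to $\mathbf G_m^2$ is $Q'(u)\otimes Q''(\alpha u)$. Let $q$ be the projection to $\alpha$. If $Rq_*\mathcal P$ is lisse at $1$, then $Q$ is lisse, and tame at $0$ and $\infty$.*

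*Proof.* Let $\Phi$ be the vanishing cycles for $q$ at $\alpha=1$, shifted so as to be exact on perverse sheaves [I94, 4.6]. The complex $\mathcal P$ is lisse near all but finitely many points of $q^{-1}(1)$, so $\Phi\mathcal P$ has finite support. Its global cohomology vanishes by hypothesis. So $\Phi\mathcal P=0$, and $\Phi$ kills every subquotient of $\mathcal P$.

Let $j$ be the inclusion of $\mathbf G_m^2$, and $i$ that of its complement. We claim that $i^*Rj_*j^*\mathcal P$ is lisse. Along $u=0$, it is the inertia cohomology of the nearby cycles of $j^*\mathcal P$ for the function $u$. These nearby cycles are the generic stalk of $Q'$ tensored with the nearby cycles of $Q''(\alpha u)$. The maps $(u,\alpha)\mapsto(u/a,a\alpha)$ show that the latter are isomorphic to all their translates, so they are lisse. The same argument applies at $u=\infty$.

The kernel of $j_!j^*\mathcal P\to j_{!*}j^*\mathcal P$ is therefore lisse on $\{0,\infty\}\times\mathbf G_m$, and is killed by $\Phi$. The target is a subquotient of $\mathcal P$. Hence $\Phi(j_!j^*\mathcal P)=0$.

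Let $Q_1$ be a simple constituent of $Q$, and put $\mathcal P_1=j_!(Q_1(u)\otimes\mathbb DQ_1(\alpha u))$. The same sheaf with the Kummer twists inserted is a subquotient of $j_!j^*\mathcal P$, so its fibrewise Euler characteristic is constant near $\alpha=1$. Kummer twists do not change Euler characteristics, so this also holds for $\mathcal P_1$. Now $\Phi\mathcal P_1$ is perverse with finite support and has Euler characteristic zero. So it vanishes, and $Rq_*\mathcal P_1$ is lisse at $1$.

The stalk of $R^0q_*\mathcal P_1$ at $a$ is dual to $\operatorname{Hom}(Q_1,a^*Q_1)$, and it is nonzero at $a=1$. Therefore $Q_1\simeq a^*Q_1$ for almost all $a$. The singular points of $Q_1$ form a finite set that is stable under almost all translations, so there are none. By 3.2 the same holds for its leading terms at $0$ and $\infty$. □

**4.4.2. Proposition.** *In the annulus case, let $\mathbb G$ be a steady family on $U$. There is a finite subset of $\Gamma$ outside which every $\gamma$ is good (2.5) for every $\mathcal G_\lambda$.*

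*Proof.* Here $K_0=k(z,t)$ with $t=(t_1,\dots,t_{n-1})$. Introduce variables $\beta=(\beta_1,\dots,\beta_{n-1})$. Give $C(\beta)$ the Gauss valuation, and extend it to an algebraic closure $C_1$. The subfield $\kappa_1=\overline{k(z,\beta)}$ maps isomorphically onto the residue field. The substitution $t_i\mapsto\beta_it_i$ preserves the valuation of $\kappa_1(t)$. So it extends to an automorphism $\sigma$ of the valued field $C_1$ that fixes $\kappa_1$.

With one more variable $\alpha$, consider
$$\mathcal M_\lambda=\mathcal G_\lambda(z,t,y)\otimes\mathcal G_\lambda^\vee(z,\beta t,\alpha y),\qquad H=h(z,t,y)\,h(z,\beta t,\alpha y).$$
By 1.3(b), the family $\mathcal H_\lambda=\int\mathcal M_\lambda$ is steady on a variety with function field $k(z,t,\beta,\alpha)$. The Gauss valuation of $C_1(\alpha)$ has defect $0$ and rational rank $n-1$. By induction and 2.3.1, all the $\Psi\mathcal H_\lambda$ are lisse outside one finite set $\Sigma\subset\kappa_1^\times$.

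For $\gamma\in\Gamma$, choose $b\in C$ of value $\gamma$ with $b^m=t^w$, where $m\ge1$ and $w\in\mathbf Z^{n-1}$. Put $\alpha_\gamma=\sigma(b)/b$. Then $\alpha_\gamma^m=\beta^w$. So $\alpha_\gamma$ lies in $\kappa_1^\times$, and it determines $w/m$, hence $\gamma$. Exclude the finitely many $\gamma$ with $\alpha_\gamma\in\Sigma$, and the values of the nonzero roots of $h$. We show that every other $\gamma$ is good.

Put $u=y/b$ and $Q=\Psi_\gamma\mathcal G_\lambda[1]$. Extend $\mathcal M_\lambda\otimes\mathcal K_\lambda(H)[2]$ by zero to $(\mathbf P^1\times\mathbf G_m)_{C_1}$, with coordinates $(u,\alpha)$. The immersion is affine, so the result is perverse. Let $\mathcal P$ be its nearby cycles. Then $Rq_*\mathcal P=\Psi\mathcal H_\lambda[1]$ is lisse at $\alpha_\gamma$.

The second factor of $\mathcal M_\lambda$ is $(\sigma^*\mathcal G_\lambda^\vee)(\sigma(b)u')$, where $u'=\alpha u/\alpha_\gamma$. As a sheaf in $u'$, it is the transform under $\sigma$ of $\mathcal G^\vee_\lambda(bu')$. Since $\sigma$ is the identity on the residue field, the two sheaves have the same nearby cycles.

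Moreover, $h(bu)$ is a constant times a unit along the special fibre of $\mathbf G_m$, and this unit reduces to a power of $u$. The same holds for the second factor of $H$ and $u'$. By the Künneth formula in the coordinates $(u,u')$, the restriction of $\mathcal P$ to $\mathbf G_m^2$ is therefore $Q'(u)\otimes Q''(\alpha u/\alpha_\gamma)$, for Kummer twists $Q'$ and $Q''$ of $Q$ and $\mathbb DQ$.

After rescaling $\alpha$, Lemma 4.4.1 shows that $Q$ is lisse and tame. □

**4.4.3.** Apply this to $\mathcal G_\lambda=\mathcal E_\lambda$. Choose $\gamma_1<v(y)<\gamma_2$ in $\Gamma$ with no excluded value strictly between them. Replacing one endpoint by the midpoint, we may assume that it is not excluded either.

The closure of $uu'=b_2/b_1$ in $\mathbf P^1_V\times\mathbf P^1_V$ is a proper nodal curve, and $v$ is centred at its node. Number the branches so that the first corresponds to the new endpoint. Lemma 2.5.1 then gives the hypothesis of 4.2.3. This settles the annulus case and completes the proof of 4.1.1. □

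## 5. General bases and the six operations

**5.1. Proof of Theorem 0.4.** Tameness is unaffected by algebraic extension of the ground field. Also, an alteration of a geometric fibre is defined over a finite extension. So (i) is equivalent to uniform tameness on each fibre $X_s$. This gives the last assertion of the theorem once the equivalence is proved.

*(ii) ⇒ (iii).* All jumps lie outside the stratum that contains the generic point of $B$.

*(iii) ⇒ (i).* Let $k$ be an algebraic closure of $\kappa(s)$. There is nothing to prove in characteristic zero. Otherwise, refine the stratification of $X_k$ so that its strata $U$ are varieties.

A test for $\mathbb F|_U$ with integral base descends to a finite extension of $\kappa(s)$. It then spreads out to a test over $S$ whose base is integral and dominates $\overline{\{s\}}$. The jumps of the first test map to jumps of the second, with finite fibres. So $\mathbb F|_U$ is steady. Now apply 4.1.1 and (O3).

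*(i) ⇒ (ii), and the bound.* Both conclusions can be checked over the strata of a stratification of $S$. By noetherian induction, it suffices to prove them over a nonempty open subset of an integral base $S$. We first show that $\mathbb F$ is uniformly tame over such a subset.

After refining the stratification and shrinking $S$, each stratum $U$ is integral and dominates $S$. Let $\eta$ be the generic point of $S$. By (i), there is an alteration $Y_\eta\to\overline U_\eta$ on which the extensions by zero of the $\mathcal F_\lambda|_{U_\eta}$ are tame. By [dJ96, 4.1], we may assume that $Y_\eta$ is regular and that the preimage of the boundary has strict normal crossings.

Spread this out to an alteration $Y\to\overline U$. By quasi-excellence, after shrinking $S$ the scheme $Y$ is regular, its boundary has strict normal crossings, and every boundary component dominates $S$. The generic points of these components lie in $Y_\eta$. So by (O2) the sheaves are tame on $Y[1/\ell_\lambda]$, and by (O3) the family $\mathbb F$ is uniformly tame. Then so is $\mathbb F^\vee$.

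Given a test, choose a compactification $\overline Z$ of $Z$ over $B$ to which the $g_i$ extend. The extension by zero of $\mathcal M_\lambda$ is a subsheaf of the same monomial on $\overline Z$, so these extensions form a uniformly tame family. Apply (O1) to $\overline Z\to B$. □

**5.2. The six operations.** Let $k$ be any field. Call a family on a separated $k$-scheme of finite type *uniformly tame at infinity* if its extension by zero to a compactification is uniformly tame. By [O, §5], these families are stable under the six operations. No larger class of uniformly constructible families has this property.

**Corollary.** *Let $\mathscr C$ be a class of uniformly constructible families on separated $k$-schemes of finite type. Suppose that $\mathscr C$ is stable under the functors $g^*$, $R^if_!$ and $\mathcal Hom(-,\Lambda_\lambda)$, and under termwise tensor products of families with the same indices and coefficients. Then every family in $\mathscr C$ is uniformly tame at infinity.*

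*Proof.* Extend a family in $\mathscr C$ by zero to a compactification, and let $U$ be a stratum for it. All direct images arising from tests of its restriction to $U$ belong to $\mathscr C$. These tests therefore have finitely many jumps. This is all that was used in the proof of (iii) ⇒ (i). □
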